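\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Additional notation}
\newtheorem*{outline}{Outline of the proof}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\uxi}{\underline{\xi}}

\begin{document}

\title[Sharper exponents of approximation by conjugates]
{Sharper exponents for simultaneous approximation by conjugate
algebraic numbers in transcendence degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11J13; Secondary 11J82}
\keywords{simultaneous approximation, conjugate algebraic numbers,
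Hankel matrices, Liouville's inequality, heights}

\begin{abstract}
Let $\xi_1,\dots,\xi_t$ be transcendental real, complex or $p$-adic
numbers forming a point of an algebraic curve of degree $D$. Roy showed
that they are approximated by conjugates of algebraic numbers of degree
$n$ with exponent $n/(4Dt^3)$, and with exponent $n/(4Dt^2)$ if they are
distinct. We raise the first exponent to the order $n/(Dt^2)$. This is
the true order in $t$, and our constant is asymptotically sharp for
$D=1$. We raise the second exponent by a factor of order $(\log t)^2$ as
$t$ tends to infinity. We also replace $D$ by a pairwise degree, which
can be exponentially smaller.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\dots,\xi_t$ be transcendental real numbers, not necessarily
distinct. We look for a constant $c>0$ such that, for every large $n$,
infinitely many algebraic numbers $\alpha$ of degree $n$ have distinct
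real conjugates $\alpha_1,\dots,\alpha_t$ with
$|\xi_i-\alpha_i|\le\rmH(\alpha)^{-cn}$. Here $\rmH(\alpha)$ is the
maximum norm of the minimal polynomial of $\alpha$ over $\mathbb{Z}$.

For $t=1$, questions of this kind go back to Wirsing \cite{Wi}. The
method of Davenport and Schmidt \cite{DS}, with an observation of Bugeaud
and Teuli\'e \cite{BT}, gives $c=1/2$; see \cite{PR} for a refinement.
Roy and Waldschmidt \cite{RW} obtained every $c<1/(4t^2)$ when the
$\xi_i$ are all equal. They also showed that, for a given $n$ and
unrelated numbers $\xi_i$, the exponent may fail to exceed $3n^{1/t}$.
Roy \cite{Ro} then treated the points $(\xi_1,\dots,\xi_t)$ of a curve of
degree $D$ defined over $\bQ$. He found $c=1/(4Dt^3)$ in general and
$c=1/(4Dt^2)$ for distinct numbers, and left open whether this dependence
on $D$ and $t$ is necessary. We know of no later improvement. We show
that it is not necessary, in three respects.

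First, the best constant $c(D,t)$ valid for all such points satisfies
\[
 \Big(\frac{(D+1)^2}{4D}\,t^2+t+1\Big)^{-1}\le c(D,t)\le\frac1{t^2}.
\]
Its order in $t$ is therefore $t^{-2}$, and $c(1,t)\sim t^{-2}$.

Second, for distinct numbers one can take $c\gg(\log Dt)^2/(Dt^2)$ as
soon as $t\ge D^4$. So $t^{-2}$ is not the true order in that case.

Third, the main terms depend only on the degrees of the $\xi_i$ over one
another. For $\xi_i=\sqrt{\xi+i}$, with $\xi>0$ transcendental, Roy's
constant is $2^{-t-1}t^{-2}$, while ours is asymptotic to $2t^{-2}$.

For distinct numbers, the box principle suggests a constant of order
$1/t$, independent of the curve. We do not reach this. Under Vojta's
conjecture we obtain an exponent independent of the curve, but only of
order $\sqrt{n/t}$. All our other results are unconditional.

\section{Main results and notation}\label{results}

We work in the setting of \cite{Ro}. Let $K$ be a number field of degree
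$d$ and let $w$ be a place of $K$. At a place $v$ of local degree $d_v$,
the absolute value $|\ |_v$ extends the power $d_v/d$ of the usual real
or $p$-adic one, so that the product formula holds.

Fix $\uxi=(\xi_1,\dots,\xi_t)\in K_w^t$. Let $\eta_1,\dots,\eta_s$ be its
distinct coordinates, let $m_1,\dots,m_s$ be their multiplicities, and
put $m=\max m_i$. We call $\omega>0$ \emph{admissible in degree $n$} if
infinitely many $\alpha\in\Kbar$ of degree $n$ over $K$ have distinct
$K$-conjugates $\alpha_1,\dots,\alpha_t\in K_w$ with
\[
 \max_{1\le i\le t}|\xi_i-\alpha_i|_w\le\rmH(\alpha)^{-\omega/d}.
\]
By a \emph{curve} we mean one that is defined and irreducible over $K$.
Theorem 2.1 of \cite{Ro} says that $n/(4Dmst)$ is admissible when $\uxi$
lies on a curve of degree $D$, $n\ge4Dst$, and
$[K(\xi_i):K]\ge n/(Dt)$ for all $i$.

\begin{theorem}\label{thm1}
Suppose that $\xi_1,\dots,\xi_t$ are transcendental over $K$ and that
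$[K(\xi_i,\xi_j):K(\xi_i)]\le\Delta$ for all $i,j$. Then, for each
$n\ge2t$, the number $n/\nu$ is admissible in degree $n$, where
\[
 \nu=\frac{(\Delta t+m)^2}{4\Delta}+t+1.
\]
\end{theorem}

On a curve of degree $D$ one may take $\Delta=D$. Since $m\le t\le ms$,
we then have $\nu<4Dmst$ in every case. The gain is a factor of order
$ms/t$, which can be of order $t$. For distinct numbers the gain tends to
$16$ as $t\to\infty$. The next result makes it unbounded.

\begin{theorem}\label{thm2}
Under the same hypotheses, suppose that $\Delta t>m$, and let $D$ be the
degree of the curve through $\uxi$. Then the conclusion of
Theorem \ref{thm1} also holds with
\[
 \nu=\frac{225\,\Delta t^2}{\log^2(\Delta t/m)}+26\,d^2D^3\Delta mt.
\]
\end{theorem}

Roy's theorem allows algebraic coordinates. The order $1/(Dt^2)$ holds in
that generality as well.

\begin{theorem}\label{thm3}
Suppose that $\uxi$ lies on a curve of degree $D$, that $n\ge2t$, and
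that $[K(\xi_i):K]\ge n/(Dt)$ for all $i$. Then $n/(2Dt^2+t+1)$ is
admissible in degree $n$.
\end{theorem}

The upper bound for $c(D,t)$ comes from the following simple example
with $m=t$ (compare \cite[\S10]{RW}).

\begin{proposition}\label{sharp}
Let $K=\bQ$ and $K_w=\bR$. Let $\xi$ be an irrational number whose
convergents $p_k/q_k$ satisfy $\log q_{k+1}/\log q_k\to\infty$. If $\xi$
occurs $m$ times in $\uxi$, then no number above $(n+m)/m^2$ is
admissible in degree $n\ge2$.
\end{proposition}

Our last statement assumes Vojta's conjecture, in the form recalled in
\S\ref{compl}. A proof of that conjecture has recently been announced
\cite{OA}; we keep it as a hypothesis.

\begin{proposition}\label{vojta}
Assume Vojta's conjecture for points of bounded degree on surfaces. If
$\xi_1,\dots,\xi_t$ are distinct and transcendental, and $\uxi$ lies on a
curve, then $\frac14\sqrt{n/t}$ is admissible in each degree $n\ge2t$.
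\end{proposition}

\begin{outline}
As in \cite{DS,RW,Ro}, a failure of approximation yields by duality a
small linear form at every large scale (\S\ref{app}). Its Hankel matrices
then produce a polynomial with roots near some of the $\eta_i$
(\S\ref{constr}). We record in one inequality how close these roots are
to each of the $\eta_i$. This is Proposition \ref{main}, and it makes the
auxiliary polynomials of \cite[\S8]{Ro} unnecessary. Its proof ends with a
computation modelled on Reider's method for surfaces \cite{Re}; see
\cite{So} for related arithmetic ideas.

Theorem \ref{thm1} follows by comparing two such polynomials at one scale
(\S\ref{ded1}). For Theorem \ref{thm2} we use a long range of scales
(\S\ref{ded2}). We show that each polynomial serves only for a short
range, and that different polynomials use almost disjoint sets of points
$\eta_i$. There are then too few points to cover the long range. This
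argument needs a bound on the number of conjugate coordinates of a point
of a curve, which is proved in the appendix.
\end{outline}

\begin{notation}
We embed $\Kbar$ in the completion $\bC_w$ of an algebraic closure of
$K_w$. The polynomials of degree at most $n$ over $K$ and over $K_v$ form
spaces $E_n$ and $E_{n,v}$, with maximum norms $\|\ \|_v$. For a matrix,
$\|\ \|_v$ is the largest absolute value of a maximal minor. We write
$h=\sum_v\log\|\ \|_v$ for the logarithmic height. Implied constants may
depend on $K$, $w$, $n$, $\uxi$ and the fixed parameters, but not on the
scale $L$ or on the polynomials attached to it.
\end{notation}

\section{Approximation}\label{app}

Fix $n\ge2t$ and $\omega>0$. For each $L\ge1$, choose $z\in K_w$ with
$|z|_w\asymp e^{-\omega L}$, and define a norm on $E_{n,w}$ by
\[
 \|P\|_L=\max\Big\{\|P\|_w,\
 \max_{1\le i\le s}|z|_w^{-m_i}\|P(\eta_i+zT)\|_w\Big\}.
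\]
This norm weights the successive derivatives at $\eta_i$ differently, as
Alain \cite{Al} does at a single point.

\begin{lemma}\label{dual}
Suppose that some number in $(0,\omega)$ is not admissible in degree $n$.
Then, for each large $L$, there is a non-zero linear form
$\varphi\colon E_n\to K$ such that $|\varphi(T^k)|_v\le1$ for
$0\le k\le n$ and $v\ne w$, and
\begin{equation}\label{phi}
 |\varphi(P)|_w\ll e^{-L}\|P\|_L\qquad(P\in E_{n,w}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cC=\prod\cC_v$ be the adelic convex body given by $\|P\|_L\le e^L$
at $w$ and by $\|P\|_v\le1$ elsewhere. Any non-zero $K$-linear form in
the dual body has the required properties. Suppose that there is none,
for an unbounded set of $L$.

We use two facts from the geometry of numbers. The last minimum $\lambda$
of $\cC$ times the first minimum of its dual is bounded in terms of $K$
and $n$ \cite[Prop.~3.2]{Ro}. Hence $\lambda\ll1$. Next, let
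$P_v\in E_{n,v}$ and $\rho_v\in K_v$ be given at finitely many places,
with $\prod|\rho_v|_v\ge c(K,n)\lambda$. Then some $P\in E_n$ lies in
$P_v+\rho_v\cC_v$ at these places and in $\cC_v$ at the others
\cite[Prop.~3.5]{Ro}.

Fix a finite place $u\ne w$ with uniformizer $\pi$. Take $P_u=T^n+\pi$,
$\rho_u=\pi^2$, and
\[
 P_w=\sigma\prod_{i=1}^s\prod_{j=1}^{m_i}(T-\eta_i-jz),
 \qquad|\sigma|_w\asymp Ce^L,
\]
where $C$ is a large constant. We get $P\in E_n$ with
$\|P-P_w\|_L\ll e^L$, uniformly in $C$, and $\|P\|_v\le1$ for $v\ne w$.
By Eisenstein's criterion at $u$, it is irreducible of degree $n$.
Coefficientwise,
\[
 \sigma^{-1}z^{-m_i}P(\eta_i+zT)
 =\prod_{k\ne i}(\eta_i-\eta_k)^{m_k}\prod_{j=1}^{m_i}(T-j)
  +O(C^{-1}+|z|_w).
\]
If $C$ and $L$ are large, the implicit function theorem gives roots of
the left side in $K_w$ close to $1,\dots,m_i$. So $P$ has distinct roots
$\alpha_1,\dots,\alpha_t\in K_w$ with
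$0<|\xi_i-\alpha_i|_w\ll e^{-\omega L}$. They satisfy
$\rmH(\alpha_i)\ll e^{dh(P)}\ll e^{dL}$. Every number in $(0,\omega)$ is
therefore admissible, a contradiction.
\end{proof}

\section{The main Proposition and deduction of Theorem \ref{thm3}}
\label{mainsec}

For $\beta\in\bC_w$, put $e_i(\beta)=\max\{0,-\log|\beta-\eta_i|_w\}$.
Put also $N=(n+2)/\omega$. To a polynomial $Q\in K[T]$ of degree $\delta$
and height $\mu=h(Q)$, and to a scale $L\ge1$, we attach the numbers
\[
 a=\frac{\delta}{\omega},\quad b=\frac{N\mu}{L},\quad
 x_i=\sum_{\beta}\min\Big\{1,\frac{e_i(\beta)}{\omega L}\Big\},\quad
 \Sigma=\sum_{i=1}^sm_ix_i.
\]
Here $\beta$ runs through the roots of $Q$, with multiplicity. Primed
letters refer to a second polynomial $Q'$.

\begin{proposition}\label{main}
Let $\uxi\in K_w^t$ be arbitrary. Let $n\ge2t$ and $\Lambda\ge mt$, put
$\kappa=1+t/(2\Lambda)$, and let $0<\omega<(n+1)/(\kappa^2\Lambda)$.
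Suppose that some number in $(0,\omega)$ is not admissible in degree $n$.
Then, for each large $L$, some monic irreducible $Q\in E_n$ satisfies
\begin{equation}\label{obs}
 a+b\le\kappa\Sigma.
\end{equation}
\end{proposition}

The proof is given in \S\ref{constr}. Note that
\begin{equation}\label{N}
 N>\kappa^2\Lambda=\Lambda+t+t^2/(4\Lambda).
\end{equation}
We call a monic irreducible $Q\in E_n$ satisfying \eqref{obs} an
\emph{obstruction at scale $L$}. The scales at which $Q$ is an
obstruction form a closed set $I(Q)$. The following properties are
immediate from \eqref{obs} and Northcott's theorem.

\begin{itemize}
\item[(O1)] An obstruction has $\Sigma\ge1/(\kappa\omega)$. So it has a
root $\beta$ with $e_i(\beta)\gg L$ for some $i$.
\item[(O2)] An obstruction has $\mu\ll L$. So a bounded interval meets
only finitely many $I(Q)$, and every obstruction at a scale close enough
to $L$ is also one at scale $L$.
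\item[(O3)] If the $\xi_i$ are transcendental, each $I(Q)$ is compact.
The heights of the obstructions at scale $L$ then tend to infinity with
$L$.
\end{itemize}

We compare obstructions by the following form of Liouville's inequality.

\begin{lemma}\label{liou}
Fix $f\in K[T_1,T_2]$ of degree at most $k$ in each variable. For monic
irreducible $Q,Q'\in E_n$, we have
\[
 \sum_{f(\eta_i,\eta_j)=0}\ \sum_{f(\beta,\beta')\ne0}
 \min\{e_i(\beta),e_j(\beta')\}\le k(\delta\mu'+\delta'\mu)+O(1),
\]
where $\beta$ and $\beta'$ run through the roots of $Q$ and $Q'$.
\end{lemma}

\begin{proof}
The product $R$ of the non-zero values $f(\beta,\beta')$ lies in
$K^\times$. At a place $v$, each factor has absolute value
$\ll\max\{1,|\beta|_v\}^k\max\{1,|\beta'|_v\}^k$. Hence
$|R|_v\le c_v\|Q\|_v^{k\delta'}\|Q'\|_v^{k\delta}$, with constants $c_v$
equal to $1$ for almost all $v$. At $w$, if $f(\eta_i,\eta_j)=0$, the
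bound for $f(\beta,\beta')$ may be multiplied by
$\exp(-\min\{e_i(\beta),e_j(\beta')\})$. For given $\beta,\beta'$, this
minimum is $O(1)$ for all pairs $(i,j)$ except at most one. The product
formula gives the result.
\end{proof}

If $Q$ is taken at scale $L$ and $Q'$ at a scale $L'\ge L$, a termwise
comparison gives
\begin{equation}\label{prod}
 \omega L\,x_ix_j'\le\sum_{\beta,\beta'}\min\{e_i(\beta),e_j(\beta')\}.
\end{equation}
For two obstructions at the same scale, we have
\begin{equation}\label{int}
 \frac{\delta\mu'+\delta'\mu}{\omega L}=\frac{ab'+a'b}{N}
 \le\frac{\kappa^2}{N}\Sigma\Sigma'.
\end{equation}
Finally, take $Q'=Q$ and $f=T_1-T_2$, and keep only the terms
$\beta\ne\beta'$ on both sides of \eqref{prod}. For an obstruction, this
yields
\begin{equation}\label{disc}
 \sum_i\max\{0,x_i^2-x_i\}\le\frac{2ab}{N}+O(1/L)
 \le\frac{\kappa^2\Sigma^2}{2N}+O(1/L).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
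We use Roy's version of Gel'fond's criterion \cite[Thm.~A.1]{Ro}. For
each integer $k\ge1$, it provides $c>0$ with the following property.
Suppose that, for each large $Y$, there is a polynomial $P$ in $t$
variables over $K$, not identically zero on the curve, with
$\deg P\le k$, $h(P)\le\log Y$ and
\[
 |P(\uxi)|_w<c\,\|P\|_w\exp\big(-D(k\,h(P)+\deg(P)\log Y)\big).
\]
Then these polynomials vanish at $\uxi$ for all large $Y$.

Suppose that the theorem fails. Put $\Lambda=2Dt^2$. By \eqref{N}, we can
apply Proposition \ref{main} with $\omega=n/(\kappa^2\Lambda)$. Let $Q$
be an obstruction at a large scale $L$, and choose $i$ with $x_i$
maximal. Then $a+b\le\kappa tx_i$, and \eqref{disc} gives
$x_i^2-x_i\le x_i^2/4+O(1/L)$. So $x_i\le2$.

Put $k=\lfloor2\kappa t\omega\rfloor$ and $\log Y=2\kappa tL/N$. Then
$\delta\le k<n/(Dt)$ and $\mu\le\log Y$. In particular $Q(\eta_i)\ne0$.
Moreover
\[
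 D(k\mu+\delta\log Y)\le\frac{2D\kappa t}{N}(a+b)\,\omega L
 \le\frac{\kappa^2\Lambda}{N}\,\omega Lx_i,
\]
while $|Q(\eta_i)|_w\ll\|Q\|_we^{-\omega Lx_i}$. Since
$\kappa^2\Lambda<N$ and $x_i\gg1$, the criterion applies to $Q$, viewed
as a polynomial in a coordinate equal to $\eta_i$ at $\uxi$. It gives
$Q(\eta_i)=0$, a contradiction.
\end{proof}

\section{Deduction of Theorem \ref{thm1}}\label{ded1}

In this section and the next, $\uxi$ is as in Theorem \ref{thm1}. Let
$f_{ij}\in K[T_1,T_2]$ be irreducible with $f_{ij}(\eta_i,\eta_j)=0$. Its
partial degrees are at most $\Delta$, and we take $f_{ii}=T_1-T_2$. Two
monic irreducible polynomials are \emph{linked} if they have respective
roots $\beta,\beta'$ with $f_{ij}(\beta,\beta')=0$ for some $i,j$. This
relation is reflexive and symmetric.

Let $\zeta\in\bC_w$ be algebraic over $K(\eta_1)$ but not over $K$. The
irreducible relation between $\eta_1$ and $\zeta$ has non-zero partial
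derivatives at $(\eta_1,\zeta)$. It therefore defines an invertible
analytic germ $\psi_\zeta$ at $\eta_1$, with $\psi_\zeta(\eta_1)=\zeta$.
The Taylor coefficients of this germ are $\partial^k\zeta/k!$, where
$\partial=d/d\eta_1$. Hence polynomial relations over $K$ among such
numbers $\zeta$ also hold among their germs. We write $\psi_i$ for
$\psi_{\eta_i}$.

\begin{lemma}\label{trans}
Under the hypotheses of Proposition \ref{main}, there are arbitrarily
large scales having two obstructions which are not linked.
\end{lemma}

\begin{proof}
Put $Z_0=\{\eta_1,\dots,\eta_s\}$. Let $Z_{k+1}\supseteq Z_k$ be the set
of roots of all the polynomials $f_{ij}(\zeta,T)$ with $\zeta\in Z_k$.
Choose a neighborhood $U$ of $\eta_1$ in $\bC_w$ on which the maps
$\psi_\zeta$, for $\zeta\in Z_{ns}$, are injective with disjoint images.
We may also assume that, for $\gamma\in U$, $k<ns$ and $\zeta\in Z_k$,
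each root of $f_{ij}(\psi_\zeta(\gamma),T)$ has the form
$\psi_{\zeta'}(\gamma)$ with $\zeta'\in Z_{k+1}$. If $Q$ vanishes at
$\psi_\zeta(\gamma)$ and $Q'$ is linked to $Q$, then conjugation over $K$
shows that $Q'$ vanishes at one of these numbers $\psi_{\zeta'}(\gamma)$.

By (O1), if $L_0$ is large, each obstruction at a scale $L\ge L_0$ has a
root $\psi_i(\gamma)$ with $\gamma\in U$. Form the graph of these
obstructions, with the links as edges, and fix a vertex $Q_0$. Let $Q$ be
within distance $ns$ of $Q_0$, with root $\psi_i(\gamma)$. Then $Q_0$ has
a root $\psi_\zeta(\gamma)$ with $\zeta\in Z_{ns}$. This root determines
$\gamma$, and together with $i$ it determines $Q$. So at most $ns$
vertices lie within distance $ns$ of $Q_0$. It follows that every
connected component has at most $ns$ vertices.

Take a component containing an obstruction at a given large scale. By
(O3), there is a largest scale $L$ at which one of its members is an
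obstruction. The obstructions at scales slightly above $L$ lie outside
the component, and by (O2) they are also obstructions at scale $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\Lambda=(\Delta t+m)^2/(4\Delta)$. Then $\Lambda\ge mt$ and
$\kappa^2\Lambda<\nu$. If the theorem fails, Proposition \ref{main}
applies with $\omega=n/(\kappa^2\Lambda)$. Let $Q,Q'$ be unlinked
obstructions at a large scale $L$. By Lemma \ref{liou}, \eqref{prod} and
\eqref{int}, there is a number $J=\kappa^2\Sigma\Sigma'/N+O(1/L)$ with
\[
 \sum_ix_ix_i'\le J
 \qquad\text{and}\qquad x_ix_j'\le\Delta J\quad\text{for all }i,j.
\]
Put $x=\max x_i$, $u_i=x_i/x$ and $u_i'=xx_i'/(\Delta J)$. These last
numbers $u_i,u_i'$ lie in $[0,1]$, so $u_i+u_i'\le1+u_iu_i'$. As
$\sum u_iu_i'\le1/\Delta$, we get $\sum m_i(u_i+u_i')\le t+m/\Delta$.
Therefore
\[
 \Sigma\Sigma'=\Delta J\Big(\sum m_iu_i\Big)\Big(\sum m_iu_i'\Big)
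 \le\Lambda J=\frac{\kappa^2\Lambda}{N}\Sigma\Sigma'+O(1/L).
\]
For large $L$, this contradicts \eqref{N} and (O1).
\end{proof}

\begin{remark}
Suppose that the $\xi_i$ are distinct and transcendental, and that
$\xi_{i+1}=A(\xi_i)$ for a M\"obius map $A$ over $K$. There are then
fewer than $2t$ different curves $f_{ij}=0$, all of bidegree $(1,1)$.
Summing Lemma \ref{liou} over them gives $\Sigma\Sigma'\le2tJ$. So the
proof works with $\Lambda=2t$ and $\omega$ slightly above $8n/(25t)$.
Thus $8n/(25t)$ is admissible, where \cite[Thm.~2.2]{Ro} has $n/(4t)$.
\end{remark}

\section{Deduction of Theorem \ref{thm2}}\label{ded2}

Put
\[
 r=2d^2D^3,\qquad\lambda=\frac3{10}\log\frac{\Delta t}{m},\qquad
 \Lambda=\frac{20\Delta t^2}{\lambda^2}+12\Delta rmt.
\]
Then $\kappa^2\Lambda\le\Lambda+2t<\nu$. Suppose that the theorem fails,
and apply Proposition \ref{main} with $\omega=n/(\kappa^2\Lambda)$. All
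scales below are at least a large constant $L_0$.

Choose a neighborhood $U$ of $\eta_1$, on which the $\psi_i$ are
injective, with two further properties. First, for $\gamma,\gamma'\in U$,
we have $f_{ij}(\psi_i(\gamma),\psi_j(\gamma'))=0$ only if
$\gamma=\gamma'$. Second, for $\gamma\in U$, an irreducible $Q\in E_n$
vanishes at $\psi_i(\gamma)$ for at most $r$ indices $i$. The second
property can be arranged because, by Proposition \ref{conj}, it fails for
only finitely many $\gamma$, all of them algebraic.

For each obstruction $Q$ and each $i$, fix a root of $Q$ closest to
$\eta_i$. If it equals $\psi_i(\gamma)$ with $\gamma\in U$, put
$\gamma_i(Q)=\gamma$. Otherwise leave $\gamma_i(Q)$ undefined; in that
case $x_i=O(1/L)$.

\begin{lemma}\label{half}
Let $Q,Q'$ be obstructions at scale $L$, possibly equal. Unless
$\gamma_i(Q)$ and $\gamma_j(Q')$ are defined and equal, we have
\[
 x_ix_j'\le2\Delta(ab'+a'b)/N+O(1/L).
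\]
\end{lemma}

\begin{proof}
Let $k(u)$ count the roots of $Q$ with $e_i(\beta)\ge u$, and let $k'(u)$
count those of $Q'$ with $e_j(\beta')\ge u$. The right side of
\eqref{prod} is $\int_0^\infty k(u)k'(u)\,du$. Once $u$ exceeds a
constant, the roots counted lie in $\psi_i(U)$ and $\psi_j(U)$. Then at
most $\min\{k,k'\}$ of the $kk'$ pairs are zeros of $f_{ij}$, and by
hypothesis none is if $k=k'=1$. So at least half of the pairs are not
zeros of $f_{ij}$. Integrate over $u$ and apply Lemma \ref{liou}.
\end{proof}

We first show that no obstruction is concentrated on a few indices.

\begin{lemma}\label{spread}
Every obstruction satisfies $x_i<\Sigma/(2rm)$ for all $i$.
\end{lemma}

\begin{proof}
If $x_i\ge\Sigma/(2rm)$, then $\gamma=\gamma_i(Q)$ is defined, by (O1).
We then say that $\gamma$ is \emph{heavy} at scale $L$. A given $\gamma$
comes from at most $s$ polynomials $Q$. So the scales at which it is
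heavy form a compact subset of $[L_0,\infty)$. It suffices to show that
this subset is also open, since it is then empty.

Let $\gamma=\gamma_i(Q)$ be heavy at scale $L$ as above, and let $Q'$ be
any obstruction at that scale. If $\gamma_j(Q')$ is undefined or differs
from $\gamma$, then Lemma \ref{half}, \eqref{int} and (O1) give
$x_ix_j'<3\Delta\Sigma\Sigma'/\Lambda$. Hence $x_j'<\Sigma'/(2t)$, and
these indices $j$ contribute less than $\Sigma'/2$ to $\Sigma'$. At most
$r$ indices have $\gamma_j(Q')=\gamma$. One of them must satisfy
$x_j'>\Sigma'/(2rm)$. This strict inequality persists at nearby scales.
By (O2), $\gamma$ is heavy at all scales near $L$.
\end{proof}

To an obstruction at scale $L$ we now attach the numbers
\[
 \tau=\Big(\frac{5\Delta ab}{N}\Big)^{1/2}
     =\Big(\frac{5\Delta\delta\mu}{\omega L}\Big)^{1/2},\qquad
 \rho=\Big(\frac ab\Big)^{1/2}
     =\Big(\frac{\delta L}{(n+2)\mu}\Big)^{1/2},
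\]
\[
 y_i=\min\{1,x_i/\tau\},\qquad p=\frac1t\sum_im_iy_i.
\]

\begin{lemma}\label{short}
Every obstruction satisfies $\rho+\rho^{-1}\le\lambda p$.
\end{lemma}

\begin{proof}
Take $Q'=Q$ in Lemma \ref{half}. Since $\mu$ is large by (O3), we get
$x_ix_j\le\tau^2$ unless $\gamma_i(Q)$ and $\gamma_j(Q)$ are defined and
equal. So at most $r$ indices have $x_i>\tau$. By Lemma \ref{spread},
they contribute at most $\Sigma/2$ to $\Sigma$. Thus
$\Sigma\le2\tau tp$, and
\[
 a+b\le2\kappa\tau tp\le(20\Delta t^2/\Lambda)^{1/2}p\sqrt{ab}
 \le\lambda p\sqrt{ab}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $W=\Delta t/(m\lambda^2)$. Since $\log\lambda\le\lambda/e$, we have
\begin{equation}\label{W}
 \log W=\tfrac{10}3\lambda-2\log\lambda>\tfrac52\lambda.
\end{equation}
Consider the finitely many $Q$ for which $I(Q)$ meets $[L_0,WL_0]$. For
each of them, choose a scale in this intersection at which $|\log\rho|$
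is largest, and evaluate all the numbers attached to $Q$ there. For fixed
$Q$, the difference $\log L-2\log\rho$ is constant. So the logarithms of
the scales in the intersection lie in an interval of length
$4|\log\rho|\le4\log(\lambda p)\le\frac32\lambda p$. These intersections
cover $[L_0,WL_0]$. Writing $P$ for the sum of the numbers $p$, we obtain
\begin{equation}\label{cover}
 \log W\le\tfrac32\lambda P.
\end{equation}

Now take two different polynomials $Q,Q'$, with chosen scales $L\le L'$.
By \eqref{prod}, Lemma \ref{liou} for $f=T_1-T_2$, and (O3),
\[
 \omega L\,\tau\tau'\sum_iy_iy_i'\le2(\delta\mu'+\delta'\mu).
\]
Put $G=(\delta\mu\delta'\mu')^{1/2}$. Then
$\omega L\tau\tau'\ge5\Delta GW^{-1/2}$, while Lemma \ref{short} gives
\[
 \delta\mu'+\delta'\mu\le GW^{1/2}(\rho/\rho'+\rho'/\rho)
 \le GW^{1/2}\lambda^2pp'.
\]
It follows that
\[
 \frac1t\sum_im_iy_iy_i'\le\frac{2mW\lambda^2}{5\Delta t}\,pp'
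 =\frac25\,pp'.
\]
By the Cauchy--Schwarz inequality and $y_i^2\le y_i$, we conclude that
\[
 P^2\le\frac1t\sum_im_i\Big(\sum_Qy_i\Big)^2\le P+\frac25P^2.
\]
So $P\le5/3$, and \eqref{cover} contradicts \eqref{W}.
\end{proof}

\section{Construction of a polynomial and proof of the main Proposition}
\label{constr}

Assume the hypotheses of Proposition \ref{main}. Let $L$ be large and let
$\varphi$ be given by Lemma \ref{dual}. For $0\le\ell\le n/2$, consider
the Hankel matrix
\[
 M_\ell=\big(\varphi(T^{j+k})\big)_{0\le j\le\ell,\ 0\le k\le n-\ell}.
\]
If it has rank $\ell+1$, the bounds at the places $v\ne w$ give
\begin{equation}\label{hM}
 0\le h(M_\ell)\le\log\|M_\ell\|_w+O(1).
\end{equation}
The next estimate refines those of \cite[Lemmas 7.1 and 7.3]{Ro}.

\begin{lemma}\label{hankel}
Let $A\in K[T]$ be non-zero of degree at most $n/2$, with attached
numbers $x_i$. Let $l_i$ be integers with $0\le l_i\le m_i$. Suppose that
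$\varphi$ vanishes on $AE_{t-1}$, or that $l_i=m_i$ for all $i$. Then
\[
 \log\|M_\ell\|_w\le-(\ell+1)L
 +\omega L\sum_i\Big((m_i-l_i)x_i+\frac{l_i(l_i+1)}2\Big)+O(1).
\]
\end{lemma}

\begin{proof}
Normalize $A$ so that $\|A\|_w=1$. Factoring $A$ shows that
$\|A(\eta_i+zT)\|_w\asymp e^{-\omega Lx_i}$. So there is
$\zeta_i\in\{\eta_i,\eta_i+z,\dots,\eta_i+nz\}$ with
$|A(\zeta_i)|_w\gg e^{-\omega Lx_i}$. Put
\[
 \Pi=\prod_i(T-\zeta_i)^{m_i},\qquad
 B_{ik}=\Pi/(T-\zeta_i)^k\quad(1\le k\le m_i).
\]
The $B_{ik}$ and the $T^k\Pi$ with $0\le k\le n-\ell-t$ form a basis of
$E_{n-\ell,w}$. Its determinant tends to a non-zero limit as
$L\to\infty$.

We modify this basis. For $k\le l_i$, replace $B_{ik}$ by $z^kB_{ik}$.
For $k>l_i$, replace it by the remainder of $AB_{ik}$ modulo $\Pi$. This
remainder is $A(\zeta_i)B_{ik}$ plus a combination of the $B_{ik'}$ with
$k'<k$. So the matrix $\mathcal G$ of the new basis has bounded entries,
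and
\[
 |\det\mathcal G|_w\gg
 \prod_i|A(\zeta_i)|_w^{m_i-l_i}\,|z|_w^{l_i(l_i+1)/2}.
\]

We claim that $|\varphi(T^jG)|_w\ll e^{-L}$ for $0\le j\le\ell$ and for
each $G$ in the new basis. If $G$ is $z^kB_{ik}$ or $T^k\Pi$, then
$\|T^jG\|_L\ll1$, and \eqref{phi} applies. Otherwise $T^jG=AR+\Pi V$,
where $R$ is the remainder of $T^jB_{ik}$ modulo $\Pi$. Here
$\deg(\Pi V)\le n$ and $\|V\|_w\ll1$. Since $\varphi(AR)=0$ and
$\|\Pi V\|_L\ll1$, the claim follows again.

The maximal minors of $M_\ell\mathcal G$ are therefore
$\ll e^{-(\ell+1)L}$. By Jacobi's formula, all minors of
$\mathcal G^{-1}$ are $\ll|\det\mathcal G|_w^{-1}$. The Cauchy--Binet
formula gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Put $\nu_0=\kappa^2\Lambda$ and $M=\sum m_i(m_i+1)/2$. Then
$2M\le mt+t\le\nu_0$, so $\omega M<(n+1)/2$. Apply Lemma \ref{hankel}
with $A=1$, $l_i=m_i$ and $\ell=\lfloor n/2\rfloor$. By \eqref{hM}, the
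matrix $M_\ell$ has rank at most $\ell$ when $L$ is large.

The next step follows \cite[\S6]{RW}. Let $q$ be the least integer for
which $M_q$ has rank at most $q$. Then $1\le q\le n/2$, and $\varphi$
vanishes on $AE_{n-q}$ for some non-zero $A\in E_q$. The matrix $M_{q-1}$
has rank $q$. Its right kernel contains $AE_{n-2q+1}$, and equals it by a
dimension count. A matrix of full row rank has the same height as its
kernel, and the subspace $AE_{k-1}$ has height $kh(A)+O(1)$
\cite[\S2 and Prop.~5.2]{RW}. Thus
$h(M_{q-1})=(n+2-2q)h(A)+O(1)$.

Let $b$, $x_i$ and $\Sigma$ be attached to $A$, and put $a=q/\omega$.
Lemma \ref{hankel} and \eqref{hM} give
\begin{equation}\label{reider}
 a+b-\frac{2ab}{N}\le\sum_i\Theta_i+O(1/L),
\end{equation}
where
\[
 \Theta_i=\min_{0\le l\le m_i}\Big((m_i-l)x_i+\frac{l(l+1)}2\Big).
\]
We have $\sum\Theta_i\le M<N/2$ and $a<N/2$. The left side of
\eqref{reider} equals $N/2-(2/N)(N/2-a)(N/2-b)$. Hence $b<N/2$ for large
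$L$, and $S=a+b$ lies in $[1/\omega,N)$. The function
$\chi(u)=u-u^2/(2N)$ is increasing on $[0,N]$, and $\chi(S)$ is at most
the left side of \eqref{reider}.

Put $\theta=t/(2\Lambda)\le1/(2m)$ and $x_0=\kappa/(2\theta)\ge m$.
Define $g(x)=x+\theta x(1-x)$ on $[0,x_0]$, and $g(x)=g(x_0)$ for
$x\ge x_0$. This function is concave and non-decreasing. We have
$\Theta_i\le m_ig(x_i)$, as the following choices of $l$ show.
\begin{itemize}
\item If $x_i\le1$, then $l=0$ gives $\Theta_i\le m_ix_i$.
\item If $1\le x_i\le m_i$, then $l=\lfloor x_i\rfloor$ gives
$\Theta_i\le m_ix_i-x_i(x_i-1)/2$.
\item If $x_i\ge m_i$, then $l=m_i$ gives
$\Theta_i\le m_i(m_i+1)/2\le m_ig(m_i)$.
\end{itemize}
Put $S_0=\kappa t\min\{\Sigma/t,x_0\}=\min\{\kappa\Sigma,\nu_0\}$. By
concavity,
\[
 \sum\Theta_i\le t\,g(\Sigma/t)=S_0-\frac{S_0^2}{2\nu_0}.
\]
Therefore $\chi(S)\le\chi(S_0)-cS_0^2+O(1/L)$, where
$c=1/(2\nu_0)-1/(2N)>0$. Since $\chi(S)\ge1/(2\omega)$ and
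$\chi(S_0)\le S_0$, we have $S_0\gg1$. It follows that
$S\le S_0-c'\le\kappa\Sigma-c'$ for large $L$, with a constant $c'>0$.

Finally, factor $A$ into monic irreducible polynomials. Their degrees add
up to at most $q$, their heights to $h(A)+O(1)$, and their sums $\Sigma$
to that of $A$. For large $L$, one of them satisfies \eqref{obs}.
\end{proof}

\section{Complements}\label{compl}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\omega$ be admissible. Let $P\in\mathbb Z[T]$ be the minimal
polynomial of a corresponding $\alpha$, with $L=\log\rmH(\alpha)$ large.
For each $k$, we have
\[
 q_k^{-n}\le|P(p_k/q_k)|\ll e^L\max\{e^{-\omega L},q_{k+1}^{-1}\}^m.
\]
Thus $m\min\{\omega L,\log q_{k+1}\}\le L+n\log q_k+O(1)$. Fix $c>1/m$
and choose $k$ with $\log q_k\le cL<\log q_{k+1}$. For large $L$, the
number $m\log q_{k+1}$ exceeds the right side. So the minimum is
$\omega L$, and in the limit $m\omega\le1+nc$. Now let $c$ tend to $1/m$.
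\end{proof}

We use Vojta's conjecture \cite{Vo} in the following form. Let $X$ be a
smooth projective surface over $K$, let $\Gamma$ be a smooth divisor and
$A$ an ample divisor on $X$, and let $k\ge1$ and $\epsilon>0$. Then,
outside a proper Zariski closed subset, the points $P\in X(\Kbar)$ of
degree at most $k$ satisfy
\[
 m_w(\Gamma,P)+h_{K_X}(P)\le\mathrm d(P)+\epsilon h_A(P)+O(1).
\]
Here the heights and the proximity function $m_w$ are absolute, and
$\mathrm d(P)$ is the logarithm of the root discriminant of $K(P)$.

\begin{proof}[Proof of Proposition \ref{vojta}]
Suppose that the conclusion fails. Apply Proposition \ref{main} with
$\Lambda=t$, $\kappa=3/2$ and $\omega=\sqrt{n/(11t)}$. By
Lemma \ref{trans}, there are unlinked obstructions $Q,Q'$ at a large
scale $L$. From \eqref{disc} and \eqref{N} we get
$\Sigma^2/t-\Sigma\le\Sigma^2/(2t)$. So $\Sigma\le2t$, and likewise
$\Sigma'\le2t$.

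Let $X$ be a blow-up of $\bP^1\times\bP^1$ on which the union of the
curves $f_{ij}=0$ has smooth strict transform $\Gamma$. Let
$P=(\beta,\beta')$ be a pair of roots of $Q$ and $Q'$ very close to some
$(\eta_i,\eta_j)$. The only curve through the latter point is $f_{ij}=0$,
and $P$ is not on it. So $P$ avoids the exceptional set and the
exceptional divisors. Consequently
$h_{K_X}(P)\ge-2\mu/\delta-2\mu'/\delta'-O(1)$ and
$h_A(P)\ll\mu+\mu'$. The usual bound for discriminants \cite{Si} gives
\[
 \mathrm d(P)\le\mathrm d(\beta)+\mathrm d(\beta')
 \le(2-2/\delta)\mu+(2-2/\delta')\mu'+O(1).
\]
Hence $m_w(\Gamma,P)\le\frac52(\mu+\mu')$ if $\epsilon$ is small and $L$
is large. Multiply this by $[K(P):K]$ and sum over the Galois orbits of
such pairs. The other pairs contribute $O(1)$ to \eqref{prod}. We obtain
$\omega L\Sigma\Sigma'\le3\delta\delta'(\mu+\mu')$. By \eqref{obs}, this
gives
\[
 N\Sigma\Sigma'\le3\omega\,aa'(b+b')
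 \le\tfrac34\omega\kappa^3\Sigma\Sigma'(\Sigma+\Sigma')
 \le11t\omega\,\Sigma\Sigma'.
\]
So $n+2\le11t\omega^2=n$, a contradiction.
\end{proof}

\appendix
\section{Points of a curve with conjugate coordinates}

\begin{proposition}\label{conj}
Let $\eta_1,\dots,\eta_s$ be distinct and transcendental over $K$, and
suppose that $(\eta_1,\dots,\eta_s)$ lies on a curve $C$ of degree $D$.
For each $n$, only finitely many points of $C(\Kbar)$ have more than
$2d^2D^3$ coordinates which are roots of one irreducible polynomial of
$E_n$.
\end{proposition}

\begin{proof}
Let $\tilde C$ be the normalization over $\Kbar$ of the projective
closure of $C$. The coordinate functions $X_1,\dots,X_s$ are distinct and
non-constant on each of its components. For a pole $p$ of one of them,
let $k_p$ be the largest pole order of the $X_i$ at $p$. Then
$\sum_pk_p=D$. In particular $[K(p):K]\le D$. As Euler's function
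satisfies $\phi(k)\ge\sqrt{k/2}$, the field $K(p)$ contains at most
$2(dD)^2$ roots of unity.

Let $B$ be a set of indices such that, at infinitely many points, the
coordinates indexed by $B$ are roots of one irreducible polynomial of
$E_n$. We must show that $|B|\le2d^2D^3$.

We first pass to power series. The Galois orbit of such a point of
$\tilde C$ has at most $nD$ elements, and its image under $X_i$ is the
same for all $i\in B$. Infinitely many of these orbits have the same size
$k$. Listed in any order, they lie in the closed set of tuples
$(\gamma_1,\dots,\gamma_k)\in\tilde C^k$ for which
$\{X_i(\gamma_1),\dots,X_i(\gamma_k)\}$ does not depend on $i\in B$. Two
different orbits lie in the same irreducible component of this set, hence
on an irreducible $\Kbar$-curve inside it. The orbits being disjoint, all
$k$ projections are non-constant on that curve. We expand them at a
suitable point of its normalization. This gives a finite set $\mathcal P$
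of non-constant points of $\tilde C$ over $\Kbar((z))$ such that
$Z=X_i(\mathcal P)$ does not depend on $i\in B$ and contains a series
with a pole.

Next we choose an extremal element of $Z$. Modulo roots of unity, the
leading terms $cz^{-k}$ form a torsion-free abelian group. Give it a
total group order in which a larger $k$ gives a larger element. Give also
the additive group of $\Kbar$ a total group order. For series
$\zeta\ne\zeta'$ with the same leading term, write $\zeta'>\zeta$ if the
first non-zero coefficient of $\zeta'/\zeta-1$ is positive. Among the
leading terms of the elements of $Z$, choose one whose class is maximal.
Let $\zeta_0$ be the largest element of $Z$ with that leading term.

For each $i\in B$, choose $\gamma_i\in\mathcal P$ with
$X_i(\gamma_i)=\zeta_0$. At $z=0$, the point $\gamma_i$ specializes to a
pole of $X_i$. Fix a pole $p$, and let $B_p$ be the set of $i\in B$ for
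which $\gamma_i$ specializes to $p$. Choose $u\in K(C)$ with a simple
pole at $p$. For $i\in B_p$, we have at $p$
\[
 X_i=c_iu^{k_i}(1+O(1/u)),\qquad c_i\in K(p)^\times,\quad1\le k_i\le k_p.
\]
Let $\ell_i$ be the leading term of $u(\gamma_i)$. For $i,j\in B_p$, the
element $X_i(\gamma_j)$ of $Z$ has leading term $c_i\ell_j^{k_i}$. By
maximality, the class of $\ell_j$ is at most that of $\ell_i$. By
symmetry, $\ell_i/\ell_j$ is a root of unity. The equality
$c_i\ell_i^{k_i}=c_j\ell_j^{k_j}$ then gives $k_i=k_j$ and
$(\ell_i/\ell_j)^{k_i}\in K(p)$. So $\ell_i$ takes at most $2(dD)^2k_p$
values on $B_p$.

Suppose that $\ell_i=\ell_j$. If $u(\gamma_i)\ne u(\gamma_j)$, we may
assume by symmetry that
$u(\gamma_j)/u(\gamma_i)=1+\epsilon z^l+\cdots$ with $\epsilon>0$. Then
$X_i(\gamma_j)/\zeta_0=1+k_i\epsilon z^l+\cdots$, against the choice of
$\zeta_0$. Hence $u(\gamma_i)=u(\gamma_j)$, and so $\gamma_i=\gamma_j$.
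The functions $X_i$ and $X_j$ agree at this non-constant point, which
forces $i=j$. Thus $|B_p|\le2(dD)^2k_p$, and summing over $p$ gives
$|B|\le2d^2D^3$.
\end{proof}

\end{document}
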